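\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title{Twisted traces and the antipode of a semisimple Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $H$ is a semisimple Hopf algebra in characteristic $p$
and the order of $S^2$ divides $p^j+1$ for some $j$, then $H^*$ is
unimodular and $S^4$ is the identity.  If this order is odd, $H$ is
involutory.  The dimension of $H$ is arbitrary and may be divisible by
$p$.  In characteristic two, we deduce that all simple modules have odd
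dimension under a weaker hypothesis.  These are partial results toward
Kaplansky's fifth conjecture, which we do not settle.
\end{abstract}

\maketitle

This paper concerns the order of the antipode $S$ of a
finite-dimensional semisimple Hopf algebra $H$.  Kuperberg's 3-manifold
invariant $\#(M,H)$ \cite{Kuperberg} requires a framing of $M$ because,
in a general Hopf algebra, $S^2$ is not the identity $I$ and the
integrals are not traces.  Part of the second defect is recorded by a
group-like element $a \in H$, the \emph{phase}.  Kaplansky's fifth
conjecture \cite{Kaplansky} says that $S^2 = I$ whenever $H$ is
semisimple.  It implies that $a = 1$, and that a semisimple Hopf algebra
never needs a framing.

Larson and Radford proved the conjecture in characteristic zero
\cite{LR1,LR2}, and Sommerh\"auser proved it in very large
characteristic \cite{Sommerhauser}.  Etingof and Gelaki \cite{EG} proved
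it in every characteristic when $H$ is also cosemisimple.  They showed
that this is automatic if $p > d^{\varphi(d)/2}$, where
$d = \dim H > 2$.  The case of prime dimension follows from a recent
classification \cite{Prime}.  A semisimple and cosemisimple Hopf algebra
has dimension prime to $p$ \cite{EG}, so the lifting method of Etingof
and Gelaki does not reach the case in which $p$ divides $d$.

We impose a congruence condition on the order of $S^2$, and no condition
on the dimension.  Theorem~\ref{thmain} says that
\[
S^{2(p^j+1)} = I \quad\Longrightarrow\quad a = 1 \mbox{ and } S^4 = I.
\]
For example, in characteristic two the order of $S^2$ is never $3$, $5$,
$9$, $11$, $13$, $17$ or $19$.  Theorem~\ref{thtwo} allows $S^2$ to have
even order in characteristic two.  It implies, for instance, that all
absolutely simple modules of a semisimple Hopf algebra of dimension
$2^r3^s$ or $2^r5^s$ then have odd dimension.

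These results fall short of the conjecture, and also of the weaker
assertion that the phase is always trivial.  The last section explains
where the argument stops.

Throughout, algebras and modules are finite-dimensional over a field
$\F$ of characteristic $p > 0$.  We take $\F$ to be algebraically closed.
This loses nothing in Theorem~\ref{thmain}, since semisimplicity and
unimodularity of Hopf algebras are unaffected by field extension.  We
write $\Delta(h) = h_1 \tensor h_2$, with summation understood.

\section{The basic idea; twisted traces}

Let $B$ be an algebra and let $\nu$ be an automorphism of $B$.  A
\emph{$\nu$-trace} is a linear form $t$ on $B$ such that
\[
t(yx) = t(x\,\nu(y)).
\]
An invertible operator $\phi$ on a $B$-module $U$ \emph{implements} $\nu$
if $\phi y = \nu(y)\phi$ on $U$ for all $y \in B$.  In that case
$x \mapsto \Tr(\phi x)$ is a $\nu$-trace.

The normalized integral of a semisimple Hopf algebra $H$ is a
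$\nu$-trace on $H^*$ whose value at $1$ is $1$.  This will produce an
operator $\phi$ with $\Tr(\phi) \ne 0$.  On the other hand, a
non-trivial phase forces $\Tr(\phi^{-1}) = 0$.  Over the complex numbers
these statements are incompatible for an operator of finite order,
because the two traces are conjugate.  In characteristic $p$ we replace
complex conjugation by a power of Frobenius, using the identity
\begin{equation}
\Tr(\phi^{p^j}) = \Tr(\phi)^{p^j}. \label{efrob}
\end{equation}

The algebra $H^*$ need not be semisimple, and a twisted trace need not
vanish on its radical.  We get around this with Taft's invariant form of
the Wedderburn principal theorem \cite{Taft}: if a finite group of order
prime to $p$ acts on $B$ by automorphisms, then the radical of $B$ has a
complementary subalgebra which is stable under the group.

\begin{lemma} \label{lexists}
Suppose that $\nu$ has finite order prime to $p$, and that $t$ is a
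$\nu$-trace with $t(1) \ne 0$.  Then there is a simple $B$-module $U$ and
an operator $\phi$ implementing $\nu$ on $U$ such that $\Tr(\phi) \ne 0$.
\end{lemma}

\begin{proof}
Let $J$ be the radical and let $B_0$ be a $\nu$-stable complementary
subalgebra.  The unit of $B_0$ is an idempotent congruent to $1$ modulo
$J$, so it equals $1$.  Hence $t(e) \ne 0$ for some primitive central
idempotent $e$ of $B_0$.  Since
\[
t(e) = t(ee) = t(e\,\nu(e)),
\]
the idempotents $e$ and $\nu(e)$ are not orthogonal, and so they are
equal.

Write $eB_0 = \End(U)$.  By the Skolem--Noether theorem, $\nu$ acts on
this matrix algebra as $y \mapsto \phi y \phi^{-1}$ for some $\phi$.  The
projection $B \to B_0 \to eB_0$ commutes with $\nu$.  It therefore makes
$U$ a simple $B$-module on which $\phi$ implements $\nu$.

For $z \in \End(U)$, set $f(z) = t(z\phi^{-1})$.  For $y,z \in \End(U)$
we have
\[
f(yz) = t(z\phi^{-1}\nu(y)) = t(zy\phi^{-1}) = f(zy).
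\]
Thus $f = c\Tr$ for a scalar $c$, and
$0 \ne t(e) = f(\phi) = c\Tr(\phi)$.
\end{proof}

\section{Hopf algebras}

This section collects the facts about integrals that we need.  Let $H$
be a semisimple Hopf algebra and let $B = H^*$.  By the Maschke theorem
of Larson and Sweedler \cite{LS}, semisimplicity is equivalent to the
existence of an element $\Lambda \in H$ with
\[
h\Lambda = \Lambda h = \epsilon(h)\Lambda, \qquad \epsilon(\Lambda) = 1.
\]
It is unique.  (It is called a co-integral in \cite{Kuperberg}.)  The
bilinear form $\Lambda(xy)$ on $B$ is non-degenerate \cite{LS}.  Hence
there is a unique linear bijection $n:H \to H$ such that
\begin{equation}
\Lambda_2 \tensor \Lambda_1 = \Lambda_1 \tensor n(\Lambda_2).
\label{eflip}
\end{equation}
Let $\nu$ be its transpose.  Equation~\eqref{eflip} says that
$\Lambda(yx) = \Lambda(x\,\nu(y))$.  So $\nu$ is a Nakayama automorphism
of the Frobenius algebra $B$, and $\Lambda$ is a $\nu$-trace with
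$\Lambda(1) = 1$.  Since $\nu$ is an algebra map, $n$ is a coalgebra map.
The \emph{phase} is the group-like element $a = n(1)$.

The next lemma is known.  Its formulas are special cases of those of
Radford \cite{Radford1,Radford2}; see also
\cite[Section~3]{Kuperberg}.  We include a proof because our argument is
sensitive to the distinction between $S^2$ and $S^{-2}$.

\begin{lemma} \label{lphase}
For all $h \in H$,
\[
n(h) = S^2(h)a, \qquad S^4(h) = aha^{-1}.
\]
The order of $a$ divides $\dim H$ and is prime to $p$.  If $a = 1$, then
$B$ is unimodular.
\end{lemma}

\begin{proof}
The integral property and the axiom of the antipode give
\begin{equation}
\Lambda_1 \tensor h\Lambda_2 = S(h)\Lambda_1 \tensor \Lambda_2,
\qquad
\Lambda_1 h \tensor \Lambda_2 = \Lambda_1 \tensor \Lambda_2 S(h).
\label{eslide}
\end{equation}
Exchange the tensor factors in the first equation and apply
\eqref{eflip} to both sides.  The result is
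$h\Lambda_1 \tensor n(\Lambda_2) = \Lambda_1 \tensor S(h)n(\Lambda_2)$.
By \eqref{eslide}, the left side is
$\Lambda_1 \tensor n(S^{-1}(h)\Lambda_2)$.  Non-degeneracy now gives
$n(hx) = S^2(h)n(x)$ for all $h$ and $x$, whence $n(h) = S^2(h)a$.

The second equation similarly gives
\[
\Lambda_1 \tensor n(\Lambda_2)h = \Lambda_1 S(h) \tensor n(\Lambda_2)
= \Lambda_1 \tensor n(\Lambda_2 S^2(h)),
\]
whence $n(h) = aS^{-2}(h)$.  Comparing the two expressions for $n$ yields
the formula for $S^4$.

Let $m$ be the order of $a$, which is finite because distinct group-like
elements are linearly independent.  By the Nichols--Zoeller theorem
\cite{NZ}, $H$ is a free left module over the group algebra of
$\langle a \rangle$.  Thus $m$ divides $\dim H$.  Moreover, the invariant
vector $\Lambda$ has the form $(1 + a + \cdots + a^{m-1})h$.  Applying
$\epsilon$ gives $1 = m\,\epsilon(h)$, so $p$ does not divide $m$.

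Finally, let $\lambda \ne 0$ be a left integral in $B$, and define a
character $\beta$ of $B$ by $\lambda y = \beta(y)\lambda$.
Non-degeneracy implies that $\Lambda(\lambda) \ne 0$.  The equation
$\Lambda(y\lambda) = \Lambda(\lambda\,\nu(y))$ then shows that
$\beta \circ \nu = \epsilon$.  If $a = 1$, then $\nu = S^2$, and so
$\beta = \epsilon$.
\end{proof}

For a group-like element $u \in H$, let $\theta_u$ be the transpose of
$h \mapsto S^2(h)u$.  Explicitly,
\[
\theta_u(y) = S^2(y_1)\,y_2(u).
\]
In particular $\nu = \theta_a$.  The following lemma is the familiar
observation that a quantum trace with values in a non-trivial
one-dimensional module must vanish.

\begin{lemma} \label{lvanishes}
If an operator $\psi$ implements $\theta_u^{-1}$ on a $B$-module and
$\Tr(\psi) \ne 0$, then $u = 1$.
\end{lemma}

\begin{proof}
The hypothesis says that $y\psi = \psi\,\theta_u(y)$.  For every
$y \in B$,
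\begin{align*}
\epsilon(y)\Tr(\psi)
&= \Tr(\psi\,S(y_1)y_2) = \Tr(y_2\,\psi\,S(y_1)) \\
&= y_3(u)\Tr(\psi\,S^2(y_2)S(y_1)) \\
&= y_3(u)\Tr(\psi\,S(y_1S(y_2))) = y(u)\Tr(\psi).
\end{align*}
Hence $y(1) = y(u)$ for all $y$.
\end{proof}

\section{The order of the antipode}

\begin{theorem} \label{thmain}
Let $H$ be a semisimple Hopf algebra in characteristic $p$, and suppose
that the order of $S^2$ divides $p^j+1$ for some $j \ge 0$.  Then
$a = 1$, the dual $H^*$ is unimodular, and $S^4 = I$.  If the order of
$S^2$ is odd, and in particular if $p = 2$, then $S^2 = I$.
\end{theorem}

\begin{proof}
Let $r = p^j$.  Since $S^2(a) = a$, we have $n^k(h) = S^{2k}(h)a^k$ for
every integer $k$.  Both $S^2$ and $a$ have order prime to $p$, and
therefore so does $\nu$.  Lemma~\ref{lexists}, applied to $\Lambda$,
yields a $B$-module and an operator $\phi$ implementing $\nu$ with
$\Tr(\phi) \ne 0$.

By hypothesis $S^{-2r} = S^2$, so that
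\[
n^{-r}(h) = S^2(h)a^{-r}.
\]
Thus $\phi^r$ implements $\theta_u^{-1}$ with $u = a^{-r}$.  Its trace is
non-zero by \eqref{efrob}, and Lemma~\ref{lvanishes} gives $a^r = 1$.  As
the order of $a$ is prime to $p$, we conclude that $a = 1$.

By Lemma~\ref{lphase}, $H^*$ is unimodular and $S^4 = I$.  If $S^2$ has
odd order, it follows that $S^2 = I$.  When $p = 2$ and $j \ge 1$, this
is automatic.  For $p = 2$ we exclude the exponent $j = 0$, as explained
below.
\end{proof}

Here and in the rest of the paper, $j$ is understood to be positive when
$p = 2$, so that $p^j+1$ is always prime to $p$.

\subsection{Even order in characteristic two}

When $p$ is odd, Lemma~\ref{lphase} shows that the order of $S^2$ is
always prime to $p$.  When $p = 2$ it may be twice an odd number, and
Taft's theorem is then unavailable.  We remove the factor of two by
passing to Tate cohomology.  This device comes from Smith theory and the
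Brauer construction; it is also the simplest case of the
semisimplification of tensor categories \cite{EO}.

For a vector space $V$ in characteristic two with an operator $\tau$ such
that $\tau^2 = I$, let
\[
\overline{V} = \ker(I+\tau)/\im(I+\tau).
\]
An operator $f$ that commutes with $\tau$ induces an operator
$\overline{f}$ on $\overline{V}$.  The spaces $V/\ker(I+\tau)$ and
$\im(I+\tau)$ are isomorphic compatibly with $f$, so their contributions
to the trace cancel:
\begin{equation}
\Tr(f) = \Tr(\overline{f}). \label{etate}
\end{equation}

\begin{lemma} \label{ltate}
If $p = 2$, $H$ is semisimple, and $\tau$ is a Hopf automorphism with
$\tau^2 = I$, then $\overline{H}$ is a semisimple Hopf algebra with
antipode $\overline{S}$.
\end{lemma}

\begin{proof}
The rule $[v] \tensor [w] \mapsto [v \tensor w]$ defines a natural map
$\overline{V} \tensor \overline{W} \to \overline{V \tensor W}$ that
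respects associativity, units and the exchange of factors.  Every
representation of $\Z/2$ is a sum of trivial and free ones.  A free
representation has vanishing Tate cohomology, and its tensor product with
any representation is free.  The natural map is therefore an
isomorphism.

Thus $V \mapsto \overline{V}$ is a symmetric monoidal functor, and it
takes Hopf objects to Hopf algebras.  By uniqueness, $\tau$ fixes
$\Lambda$.  The class of $\Lambda$ is an integral in $\overline{H}$ with
counit $1$, so $\overline{H}$ is semisimple.
\end{proof}

We use two standard facts.  First, $H$ is semisimple and cosemisimple if
and only if $\Tr(S^2) \ne 0$ \cite{LR1}.  Second, if $H$ is semisimple,
then $S^2$ preserves each simple ideal of $H$ and has non-zero trace on
it.  Indeed, every simple module $V$ is isomorphic to $V^{**}$, and both
quantum traces of such an isomorphism are non-zero
\cite[Section~4.8]{EGNO}.  So $S^2$ acts on $\End(V)$ as conjugation by
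an operator $g$ with $\Tr(g)\Tr(g^{-1}) \ne 0$.

\begin{theorem} \label{thtwo}
Let $H$ be a semisimple Hopf algebra in characteristic two.  Suppose that
the odd part of the order of $S^2$ divides $2^j+1$ for some $j \ge 1$.
Then every simple $H$-module has odd dimension.  Moreover, $H$ is
cosemisimple if and only if $\dim H$ is odd, and in that case it is
involutory.
\end{theorem}

\begin{proof}
By Lemma~\ref{lphase}, $S^4$ has odd order.  Hence $S^2 = \tau\sigma$,
where $\tau$ and $\sigma$ are powers of $S^2$, the order of $\sigma$ is
the odd part of that of $S^2$, and $\tau^2 = I$.  Form $\overline{H}$
using $\tau$.  Its squared antipode is $\overline{\sigma}$, whose order
divides $2^j+1$.  By Lemma~\ref{ltate} and Theorem~\ref{thmain},
$\overline{S}{}^2 = I$.

Let $E = \End(V)$ be a simple ideal of $H$.  All simple ideals are
$\tau$-stable, so $\overline{E}$ is a direct summand of $\overline{H}$.
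Applying \eqref{etate} first to $S^2$ and then to $I$, we obtain the
equation
\[
\Tr(S^2|_E) = \dim \overline{E} = \dim E = (\dim V)^2
\]
in $\F$.  The left side is non-zero, so $\dim V$ is odd.  Summing over
$E$ gives $\Tr(S^2) = \dim H$ in $\F$, which proves the criterion for
cosemisimplicity.  The last assertion is the theorem of Etingof and
Gelaki \cite{EG} that a semisimple and cosemisimple Hopf algebra is
involutory.
\end{proof}

\section{Consequences and limitations}

The hypotheses above can be checked without knowing the antipode.  Let
$e$ be the exponent of the group of group-like elements of $H$.  It
divides $\dim H$, and $S^{4e} = I$ by Lemma~\ref{lphase}.  So
Theorem~\ref{thmain} applies for odd $p$ whenever $2e$ divides some
$p^j+1$.  Likewise, Theorem~\ref{thtwo} applies whenever the odd part of
$\dim H$ divides some $2^j+1$.  This includes every dimension
$2^r\ell^s$, where $\ell$ is an odd prime modulo which $2$ has even
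order, because the group $(\Z/\ell^s)^\times$ is cyclic.

Aljadeff, Etingof, Gelaki and Nikshych \cite{AEGN} proved that every
Drinfel'd twist of a cosemisimple unimodular Hopf algebra is
cosemisimple.  Applying Theorem~\ref{thmain} to the dual, we can replace
their unimodularity hypothesis by one on the antipode.

\begin{corollary}
Let $B$ be a finite-dimensional cosemisimple Hopf algebra in
characteristic $p$ such that the order of $S^2$ divides some $p^j+1$.
Then $B$ is unimodular, and every Drinfel'd twist of $B$ is cosemisimple.
\end{corollary}

The congruence condition is unnecessary if the simple comodules are small
enough.

\begin{corollary}
If $p$ is odd, $H$ is semisimple, and every simple $H^*$-module has
dimension at most two, then $a = 1$ and $S^4 = I$.
\end{corollary}

\begin{proof}
The order of $\nu$ is prime to $p$, so Lemma~\ref{lexists} provides an
operator $\phi$ with $\Tr(\phi) \ne 0$ on a space of dimension one or
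two.  In these dimensions $\Tr(\phi^{-1})$ is a non-zero multiple of
$\Tr(\phi)$.  Since $\phi^{-1}$ implements $\theta_a^{-1}$,
Lemma~\ref{lvanishes} gives $a = 1$.
\end{proof}

Two obstacles separate these results from Kaplansky's conjecture.  The
first is that Lemmas~\ref{lexists} and \ref{lvanishes} do not conflict in
general.  Let $\zeta \in \F$ have order $m$, and suppose that $-1$ is not
a power of $p$ modulo $m$.  Let $f(x) = \sum f_ix^i$ be the minimal
polynomial of $\zeta^{-1}$ over the prime field, with
$0 \le f_i < p$.  Then $\zeta$ is not a root of $f$.  A diagonal operator
$\phi$ in which $\zeta^i$ occurs $f_i$ times satisfies
\[
\Tr(\phi) = f(\zeta) \ne 0, \qquad \Tr(\phi^{-1}) = f(\zeta^{-1}) = 0.
\]
We do not know how to exclude such an operator on a simple module of
$H^*$.  The first odd order of $S^2$ that escapes the argument in
characteristic two is $7$.

The second obstacle is the step from $S^4 = I$ to $S^2 = I$, about which
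the phase gives no information.  In characteristic zero, Larson and
Radford take this step by comparing $\Tr(S^2)$ with $\dim H$ as
integers.  When $p$ divides $\dim H$, we have found no substitute for
their divisibility argument.

\begin{thebibliography}{99}

\bibitem{AEGN} E.~Aljadeff, P.~Etingof, S.~Gelaki and D.~Nikshych,
\emph{On twisting of finite-dimensional Hopf algebras},
J. Algebra \textbf{256} (2002), 484--501.

\bibitem{Prime} \emph{A cyclic trace formula and the classification of
Hopf algebras of prime dimension}, arXiv:2612.40999.

\bibitem{EG} P.~Etingof and S.~Gelaki,
\emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in
positive characteristic},
Internat. Math. Res. Notices (1998), no.~16, 851--864.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{EO} P.~Etingof and V.~Ostrik,
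\emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Bialgebras},
lecture notes, University of Chicago, 1975.

\bibitem{Kuperberg} G.~Kuperberg,
\emph{Non-involutory Hopf algebras and 3-manifold invariants},
Duke Math. J. \textbf{84} (1996), 83--129.

\bibitem{LR1} R.~G. Larson and D.~E. Radford,
\emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0
are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem{LR2} R.~G. Larson and D.~E. Radford,
\emph{Semisimple cosemisimple Hopf algebras},
Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem{LS} R.~G. Larson and M.~E. Sweedler,
\emph{An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem{NZ} W.~D. Nichols and M.~B. Zoeller,
\emph{A Hopf algebra freeness theorem},
Amer. J. Math. \textbf{111} (1989), 381--385.

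\bibitem{Radford1} D.~E. Radford,
\emph{The order of the antipode of a finite dimensional Hopf algebra is
finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem{Radford2} D.~E. Radford,
\emph{The trace function and Hopf algebras},
J. Algebra \textbf{163} (1994), 583--622.

\bibitem{Sommerhauser} Y.~Sommerh\"auser,
\emph{On Kaplansky's fifth conjecture},
J. Algebra \textbf{204} (1998), 202--224.

\bibitem{Taft} E.~J. Taft, \emph{Invariant Wedderburn factors},
Illinois J. Math. \textbf{1} (1957), 565--573.

\end{thebibliography}

\end{document}
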